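\documentclass[fontsize=10pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{condition}[theorem]{Condition}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\f}{f^\alpha}
\newcommand{\e}{e_\alpha}
\newcommand{\vh}{\widehat v_\alpha}
\newcommand{\vo}{v_\alpha^0}
\newcommand{\Y}{\mathcal Y_{\mathrm{pd}}^\alpha}
\newcommand{\G}{\mathcal G}
\newcommand{\J}{\mathcal J}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\suma}{\sum_{\alpha=1}^N}
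\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title{Optimal Control of a Hot Plasma:\\ A Short Self-Contained Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A collisionless plasma in a bounded container is governed by the relativistic Vlasov-Maxwell system and can be steered by external currents. Weber studied the problem of minimizing the particle flux on the wall together with the cost of the currents. We give a short proof of his results: minimizers exist, and one of them is the limit of minimizers of penalized problems, which satisfy first order optimality conditions. No result from kinetic theory or from the theory of hyperbolic systems is assumed. One compactness statement, proved with Plancherel's theorem, serves for every nonlinear limit, and a feasible point comes from the Lax-Milgram lemma and Schauder's theorem. An auxiliary seminorm in the original formulation needs a momentum weight; we supply it and show by an example why.
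\end{abstract}

\section{Introduction}
Consider $N$ species of particles with charges $\e$, not all zero, and rest masses $m_\alpha\ge1$ in a bounded domain $\Omega\subset\R^3$. A particle with momentum $v$ has energy $\vo=(m_\alpha^2+|v|^2)^{1/2}$ and velocity $\vh=v/\vo$. Fix $0<T<\infty$ and put
\[
Q=\left]0,T\right[\times\Omega,\qquad D_\alpha=\partial_t+\vh\cdot\partial_x,\qquad F^\alpha=\e(E+\vh\times H).
\]
The densities $\f(t,x,v)$ and the fields $E(t,x)$, $H(t,x)$ obey
\begin{equation}\tag{VM}\label{VM}
\begin{aligned}
D_\alpha\f+F^\alpha\cdot\partial_v\f&=0&&\text{on }Q\times\R^3,\\
\f_-&=a^\alpha K\f_+&&\text{on }\gamma_T^-,\\
\varepsilon\partial_tE-\curl H=-4\pi j,\qquad\mu\partial_tH+\curl E&=0&&\text{on }[0,T]\times\R^3,\\
(\f,E,H)(0)&=(\mathring f^\alpha,\mathring E,\mathring H).
\end{aligned}
\end{equation}
Here $n$ is the outer normal of $\Omega$, and $\gamma_T^+,\gamma_T^-,\gamma_T^0$ are the parts of $[0,T]\times\partial\Omega\times\R^3$ where $v\cdot n$ is positive, negative, and zero. They carry the measure $d\gamma_\alpha=|\vh\cdot n|\,dv\,dS_x\,dt$, and $\f_\pm$ are the boundary values on $\gamma_T^\pm$. The reflection in $(Kh)(t,x,v)=h(t,x,v-2(v\cdot n)n)$ exchanges $\gamma_T^+$ and $\gamma_T^-$ and preserves $d\gamma_\alpha$. The current is
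\[
j=j^{\mathrm{int}}+u,\qquad j^{\mathrm{int}}=\suma\e\int_{\R^3}\vh\f\,dv,
\]
where the control $u$ lives on a bounded open set $\Gamma\subset\R^3$. Both summands are extended by zero.

Weber \cite{WebC} minimizes a cost made up of norms of $\f_+$ and $u$ over the weak solutions of \eqref{VM} that satisfy a pointwise bound and an energy bound. His central result is the existence of a minimizer \cite[Theorem 4.4]{WebC}. It is complemented by existence, optimality conditions, and convergence for a penalized problem \cite[Theorems 6.3, 6.11, 6.13]{WebC}. We prove these four results as Theorems \ref{thm:min}, \ref{thm:minPs}, \ref{thm:OC}, and \ref{thm:limit}, with the same hypotheses on the data. One auxiliary definition has to be corrected (Remark \ref{rem:weight}), as do some signs (Section \ref{sec:weak} and Remark \ref{rem:signs}).

The proof in \cite{WebC} rests on two substantial inputs. One is the $H^{1/4}$ averaging estimate of DiPerna and Lions \cite{DL}. The other is the existence theorem of \cite{WebW}. The latter uses the transport theory of Beals and Protopopescu \cite{BP}, Kato's theory of symmetric hyperbolic systems \cite{Kato}, smoothing of data and coefficients, an iteration for a cut-off system, and a further limit that removes the cut-off. We use neither input. The simplifications are the following.
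\begin{itemize}[leftmargin=*]
\item No gain of regularity is needed for momentum averages. Their compactness follows from a finite covering of the sphere of frequencies, and this argument tolerates a vanishing viscosity in all variables $(t,x,v)$.
\item We may therefore replace the Vlasov equation by a coercive elliptic problem. Its boundary values are ordinary $H^1$ traces, and all bounds, including the time-integrated energy constraint, come from inserting test functions. There are no characteristics and no smoothing of coefficients, and there is only one approximation parameter. The same compactness statement then yields a feasible point, both existence theorems, and the convergence theorem.
\item The zero state satisfies both scalar constraints strictly. A separation in $\R^3$ thus replaces the Zowe-Kurcyusz theorem and the seven-case verification of its hypothesis. It works for every value of the penalty parameter, not only for large ones.
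\end{itemize}

Sections \ref{sec:weak} and \ref{sec:problem} set up the problem, and Section \ref{sec:ex} contains the whole proof that a minimizer exists. Section \ref{sec:dual} prepares the penalization, which is treated in Section \ref{sec:OC}. Section \ref{sec:final} comments on the hypotheses.

Global weak solutions of the Vlasov-Maxwell system go back to DiPerna and Lions \cite{DL}. Rein \cite{Rein} simplified their proof in the whole space, keeping the averaging estimate, and Guo \cite{Guo} treated domains with boundary. The recent preprint \cite{OAI} announces global classical solutions for one species and smooth data, which does not cover the present setting. Our tools are classical. The Fourier approach to averaging is that of Golse, Lions, Perthame, and Sentis \cite{GLPS}. Compactness with a full space-time derivative in the source is known from G\'erard \cite{Ger} and Perthame and Souganidis \cite{PS}, and Lemma \ref{lem:av} is an elementary case of it. For elliptic regularization of transport problems see Bardos \cite{Bar}. The truncation proof of the maximum principle is Stampacchia's, the multiplier argument is Slater's, and the penalization is that of Lions \cite{Lio} as adapted in \cite{WebC}. Our contribution is the way these are combined.

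\section{Weak formulation}\label{sec:weak}
We write $\|\cdot\|_p$ for the $L^p$-norm over the domain of a function, $B_R=\{|v|<R\}$, and $h^\pm=\max(\pm h,0)$. The data are as in \cite{WebC}.

\begin{condition}\label{cond}
The boundary $\partial\Omega$ is of class $C^{1,\kappa}$ with $\kappa>0$. For each $\alpha$, the function $\mathring f^\alpha\ge0$ satisfies $\vo\mathring f^\alpha\in L^1(\Omega\times\R^3)$ and $0<M_\alpha\coloneqq\|\mathring f^\alpha\|_\infty<\infty$, and $a^\alpha$ is measurable with $0\le a^\alpha\le a_0<1$. Moreover $\mathring E,\mathring H\in L^2(\R^3;\R^3)$. The symmetric matrices $\varepsilon(x),\mu(x)$ are measurable, equal $1$ on $\Omega$, and satisfy $\sigma\le\varepsilon,\mu\le\sigma'$ with constants $\sigma,\sigma'>0$.
\end{condition}

Let $\Psi_T$ consist of the smooth functions whose support is a compact subset of $[0,T[\times\overline\Omega\times\R^3$ and avoids $\gamma_T^0$ and $\{0\}\times\partial\Omega\times\R^3$. Let $\Theta_T=C_c^\infty([0,T[\times\R^3;\R^3)$. For $z=(y,u)$ with $y=((\f,\f_+)_\alpha,E,H)$, and for a \emph{test tuple} $\lambda=((\psi^\alpha)_\alpha,\vartheta^e,\vartheta^h)\in\Psi_T^N\times\Theta_T^2$, set
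\begin{align}
\G(z)\lambda={}&\suma\Bigl(-\int_{Q\times\R^3}\f\,(D_\alpha\psi^\alpha+F^\alpha\cdot\partial_v\psi^\alpha)-\int_{\Omega\times\R^3}\mathring f^\alpha\psi^\alpha(0)\nonumber\\
&\qquad\quad+\int_{\gamma_T^+}\f_+\psi^\alpha\,d\gamma_\alpha-\int_{\gamma_T^-}a^\alpha(K\f_+)\psi^\alpha\,d\gamma_\alpha\Bigr)\nonumber\\
&+\int_0^T\!\!\int_{\R^3}\bigl(\varepsilon E\cdot\partial_t\vartheta^e+H\cdot\curl\vartheta^e-4\pi j\cdot\vartheta^e+\mu H\cdot\partial_t\vartheta^h-E\cdot\curl\vartheta^h\bigr)\nonumber\\
&+\int_{\R^3}\bigl(\varepsilon\mathring E\cdot\vartheta^e(0)+\mu\mathring H\cdot\vartheta^h(0)\bigr).\label{eq:G}
\end{align}

\begin{definition}
The tuple $z$ is a \emph{weak solution} of \eqref{VM}, written $\G(z)=0$, if \eqref{eq:G} vanishes for all test tuples.
\end{definition}

In \cite{WebC} both curl terms of the weak form are printed with the opposite sign. All our arguments remain valid when $\curl$ is replaced by $-\curl$, so they cover either convention.

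\section{The minimizing problem}\label{sec:problem}
Fix $1<q<\infty$, $\frac43<r<\infty$, and $w_\alpha,\kappa_1,\kappa_2>0$. The controls belong to $\mathcal U=W^{1,r}(]0,T[\times\Gamma;\R^3)$, normed by
\[
\|u\|_{\mathcal U}^r=\sum_{l=1}^3\Bigl(\|u_l\|_r^r+\kappa_1\|\partial_tu_l\|_r^r+\kappa_2\sum_{i=1}^3\|\partial_{x_i}u_l\|_r^r\Bigr).
\]
As in \cite{WebC}, $\Gamma$ is assumed regular enough for the embedding $\mathcal U\subset L^2$ to be compact. Let $X=L^2(Q;H^{-1}(\R^3))$, and let $\chi(v)$ be the positive multiple of $e^{-|v|^2}$ with $\|\chi\|_{H^1}=1$. Put
\[
\mathcal N_\alpha(f)=\|D_\alpha(\chi f)\|_X=\|\chi D_\alpha f\|_X,
\]
and let $\Y$ be the space of functions on $Q\times\R^3$ with finite norm $\|\vo f\|_1+\|f\|_\infty+\mathcal N_\alpha(f)$. The state space $\mathcal Y$ consists of all $y$ with $\f\in\Y$, $\f_+\in L^q(\gamma_T^+,d\gamma_\alpha)$, and $E,H\in L^2([0,T]\times\R^3;\R^3)$. The problem is
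\begin{equation}\tag{P}\label{P}
\min_{z\in\mathcal Y\times\mathcal U}\ \J(z)=\frac1q\suma w_\alpha\|\f_+\|_{L^q(d\gamma_\alpha)}^q+\frac1r\|u\|_{\mathcal U}^r
\qquad\text{s.t. }\G(z)=0,\ \eqref{eq:box},\ \eqref{eq:en},
\end{equation}
with the constraints
\begin{gather}
0\le\f\le M_\alpha\quad\text{a.e.},\qquad\alpha=1,\dots,N,\label{eq:box}\\
\mathcal E(y)\coloneqq\suma\int_{Q\times\R^3}\vo\f+\frac{\sigma}{8\pi}\|(E,H)\|_2^2\le\mathcal I(u)\coloneqq2T\mathcal E_0+\frac{2\pi T^2}{\sigma}\|u\|_2^2,\label{eq:en}
\end{gather}
where $\mathcal E_0=\sum_\alpha\|\vo\mathring f^\alpha\|_1+\frac{\sigma'}{8\pi}\|(\mathring E,\mathring H)\|_2^2>0$.

The Cauchy-Schwarz inequality gives $\|\partial_v(\chi\varphi)\|_{L^1(\R^3)}\le\|\varphi\|_{H^1(\R^3)}$. Hence, by duality,
\begin{equation}\label{eq:force}
\|\chi\dv_v(F^\alpha f)\|_X\le\sqrt2\,|\e|\,\|f\|_\infty\|(E,H)\|_2 .
\end{equation}
A weak solution has $D_\alpha\f=-\dv_v(F^\alpha\f)$. If it satisfies \eqref{eq:box} and \eqref{eq:en}, it therefore also satisfies
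\begin{equation}\label{eq:N}
\frac12\suma\mathcal N_\alpha(\f)^2\le\mathcal L(u)\coloneqq\beta\,\mathcal I(u),\qquad\beta\coloneqq\frac{8\pi}{\sigma}\suma\e^2M_\alpha^2>0.
\end{equation}
Let $\mathcal A$ be the set of $z\in\mathcal Y\times\mathcal U$ with \eqref{eq:box}, \eqref{eq:en}, and \eqref{eq:N}. The feasible set of \eqref{P} is then $\{z\in\mathcal A\mid\G(z)=0\}$.

\begin{remark}\label{rem:weight}
Thus \eqref{P} is the minimization over \emph{all} weak solutions of finite cost that satisfy \eqref{eq:box} and \eqref{eq:en}, and it does not depend on $\chi$. This is also the problem intended in \cite{WebC}, where finiteness of $\mathcal N_\alpha$ is asserted to be automatic. However, $\mathcal N_\alpha$ is defined there with $\chi=1$, and the proof of \eqref{eq:force} for $\chi=1$ in \cite[Lemma 4.2]{WebC} omits the integration over $v\in\R^3$. That estimate is false; see Section \ref{sec:final}. The weight restores it with the same constant. As far as we recall, the later account \cite{WebD} localizes $\mathcal N_\alpha$ as well, and we claim no priority for the correction.
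\end{remark}

\section{Existence of minimizers}\label{sec:ex}
\subsection{Compactness}
\begin{lemma}\label{lem:av}
Let $f_k\overset{*}{\wto}f$ in $L^\infty(Q\times\R^3)$, and suppose that, in the sense of distributions,
\begin{equation}\label{eq:hyp}
D_\alpha f_k=g_k+\dv_{t,x}\eta_k\ \text{ on }Q\times B_k,\qquad\sup_k\|g_k\|_X<\infty,\qquad\|\eta_k\|_2\to0.
\end{equation}
Then $\|D_\alpha f\|_X\le\liminf\|g_k\|_X$, and for every bounded measurable $\zeta(t,x,v)$ with bounded support,
\[
\rho_k\coloneqq\int_{\R^3}\zeta\,(f_k-f)\,dv\to0\quad\text{in }L^2(Q).
\]
\end{lemma}
\begin{proof}
The first claim holds because $g_k\to D_\alpha f$ as distributions. Let $\zeta$ vanish for $|v|\ge R$. Since $\|\rho_k\|_2\le C_R\|\zeta\|_2$ uniformly in $k$, we may assume $\zeta\in C_c^\infty(Q\times B_R)$. For $k\ge R$, the function $h_k=\zeta(f_k-f)$ satisfies $D_\alpha h_k=\tilde g_k+\dv_{t,x}(\zeta\eta_k)$ on $\R^4\times\R^3$, where
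\[
\tilde g_k=\zeta(g_k-D_\alpha f)+(f_k-f)D_\alpha\zeta-\eta_k\cdot\partial_{t,x}\zeta
\]
is bounded in $L^2(\R^4;H^{-1}(\R^3))$. Let $\F$ be the Fourier transform in $(t,x)$, with dual variable $\xi=|\xi|\omega$, $\omega\in S^3$. With $\ell_\omega(v)=\omega\cdot(1,\vh)$, the equation becomes
\begin{equation}\label{eq:four}
\ell_\omega\,\F h_k=(i|\xi|)^{-1}\F\tilde g_k+\omega\cdot\F(\zeta\eta_k).
\end{equation}

Fix $\iota>0$. The smooth function $\ell_\omega$ vanishes only on a null set, because $v\mapsto\vh$ is a diffeomorphism onto the unit ball. Approximating $1$ by functions in $C_c^\infty(B_R\cap\{\ell_\omega\ne0\})$ and dividing by $\ell_\omega$, we find $\varphi\in C_c^\infty(B_R)$ with
\[
\|1-\ell_\omega\varphi\|_{L^2(B_R)}<\iota.
\]
This condition is open in $\omega$, so finitely many functions $\varphi$ serve for all $\omega\in S^3$. Let $C_\iota$ bound their $H^1$-norms. Insert $1=(1-\ell_\omega\varphi)+\ell_\omega\varphi$ in $\F\rho_k=\int_{B_R}\F h_k\,dv$ and use \eqref{eq:four}. For almost every $\xi$ this gives
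\[
|\F\rho_k(\xi)|\le\iota\|\F h_k(\xi)\|_{L^2}+C_\iota\bigl(|\xi|^{-1}\|\F\tilde g_k(\xi)\|_{H^{-1}}+\|\F(\zeta\eta_k)(\xi)\|_{L^2}\bigr).
\]
We use this for $|\xi|>L$. On $|\xi|\le L$ we use that $\F\rho_k\to0$ pointwise and boundedly, by weak-$*$ convergence. Plancherel's theorem yields $\limsup\|\rho_k\|_2\le C(\iota+C_\iota/L)$ with $C$ independent of $\iota$ and $L$. Let $L\to\infty$ and then $\iota\to0$.
\end{proof}

We write $z_k\wto z$ if the $\f_k$ converge weakly-$*$ in $L^\infty$ and the other components converge weakly in $L^q$, $L^2$, and $\mathcal U$, respectively.

\begin{proposition}\label{prop:comp}
Let the tuples $z_k$ satisfy \eqref{eq:box}, \eqref{eq:en}, and $\sup_k\J(z_k)<\infty$, and let each sequence $(\chi\f_k)_k$ satisfy \eqref{eq:hyp}. Then, along a subsequence, $z_k\wto z\in\mathcal Y\times\mathcal U$, where $z$ satisfies \eqref{eq:box} and \eqref{eq:en}, and
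\[
\J(z)\le\liminf\J(z_k),\qquad\G(z_k)\lambda\to\G(z)\lambda\quad\text{for every test tuple }\lambda.
\]
This applies to every sequence in $\mathcal A$ of bounded cost, and in that case $z\in\mathcal A$.
\end{proposition}
\begin{proof}
The cost bounds $\f_{k,+}$ and $u_k$, and the constraints then bound the other components. So $z_k\wto z$ along a subsequence, and $\mathcal I(u_k)\to\mathcal I(u)$ by the compact embedding. The bounds \eqref{eq:box} persist. The functionals $\J$ and $\mathcal E$ are lower semicontinuous along the sequence, since their terms are powers of norms or of the form $\sup_R\int_{Q\times B_R}\vo\f$. Hence \eqref{eq:en} persists as well. The first claim of Lemma \ref{lem:av} gives $\f\in\Y$. For a sequence in $\mathcal A$ we take $g_k=D_\alpha(\chi\f_k)$ and $\eta_k=0$, and the same claim gives \eqref{eq:N} for $z$.

Only two terms of \eqref{eq:G} do not converge by the definition of $z_k\wto z$. In the term with $j_k^{\mathrm{int}}$, the part $|v|<R$ converges, and the rest is $O(1/R)$ uniformly in $k$ by \eqref{eq:en}. The force term is
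\[
-\e\int_Q\Bigl(E_k\cdot\int_{\R^3}\f_k\,\partial_v\psi^\alpha\,dv+H_k\cdot\int_{\R^3}\f_k\,\partial_v\psi^\alpha\times\vh\,dv\Bigr).
\]
The fields converge weakly in $L^2(Q)$. The inner integrals converge strongly by Lemma \ref{lem:av} applied to $\chi\f_k$, because $1/\chi$ is locally bounded.
\end{proof}

\subsection{A feasible point}
Fix $k\in\mathbb N$ and a species, whose index we drop for the moment. Put
\[
Z=Q\times B_k,\qquad\gamma^\pm=\gamma_T^\pm\cap\{|v|<k\},\qquad\nabla=\partial_{t,x,v},\qquad\delta_k=k^{-6}.
\]
Given $E,H\in C(\overline Q;\R^3)$, let $b=(1,\widehat v,F)$ and let $b_n$ be its outer normal component on $\partial Z$. Then $b_n=-1$ on $\{t=0\}$ and $b_n\,dS=\pm d\gamma$ on $\gamma^\pm$. As $\widehat v=\partial_vv^0$ is a gradient, $\dv_vF=0$. Gauss' theorem in each factor of $Z$ therefore gives $\int_Zb\cdot\nabla h=\int_{\partial Z}b_nh\,dS$ for $h\in W^{1,1}(Z)$. Define a bounded bilinear form on $H^1(Z)$ by
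\[
\B(f,\psi)=\int_Z(\delta_k\nabla f-fb)\cdot\nabla\psi+\int_{\partial Z}b_n^+f\psi\,dS-\int_{\gamma^-}a(Kf)\psi\,d\gamma .
\]

\begin{lemma}\label{lem:ell}
There is a unique $f\in H^1(Z)$ such that
\begin{equation}\label{eq:ell}
\B(f,\psi)=\int_{\Omega\times B_k}\mathring f\,\psi(0)\qquad\text{for all }\psi\in H^1(Z).
\end{equation}
It depends continuously on $E,H\in C(\overline Q;\R^3)$. With $C$ independent of $k$, $E$, and $H$,
\begin{gather}
0\le f\le M,\qquad\delta_k\|\nabla f\|_2^2\le C,\qquad\int_{\gamma^+}f\,d\gamma\le C,\label{eq:bds}\\
\int_Zv^0f\le T\|v^0\mathring f\|_1+e\int_Z(T-t)E\cdot\widehat vf+Ck^{-1/2}.\label{eq:kin}
\end{gather}
\end{lemma}
\begin{proof}
Gauss' theorem and $2|(Kh)h|\le(Kh)^2+h^2$ give
\[
\B(h,h)=\delta_k\|\nabla h\|_2^2+\frac12\int_{\partial Z}|b_n|h^2\,dS-\int_{\gamma^-}a(Kh)h\,d\gamma\ge\delta_k\|\nabla h\|_2^2+\frac12\|h(0)\|_2^2 .
\]
Since $\|h\|_2\le\sqrt T\|h(0)\|_2+T\|\partial_th\|_2$, the form is coercive, uniformly in $E$ and $H$. It also depends continuously on them in operator norm. The Lax-Milgram lemma yields existence, uniqueness, and continuous dependence.

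Suppose that $\B(h,\psi)\le0$ for all $\psi\ge0$. Then
\[
\B(h^+,h^+)=\B(h,h^+)+\B(h^-,h^+)=\B(h,h^+)-\int_{\gamma^-}a(Kh^-)h^+\,d\gamma\le0,
\]
so $h\le0$. This applies to $h=-f$. It also applies to $h=f-M$, because for $\psi\ge0$
\[
\B(1,\psi)=\int_{\partial Z}b_n^-\psi\,dS-\int_{\gamma^-}a\psi\,d\gamma\ge\int_{\Omega\times B_k}\psi(0).
\]
Thus $0\le f\le M$, and the same holds for the trace of $f$. Taking $\psi=f$ in \eqref{eq:ell} now gives $\delta_k\|\nabla f\|_2^2\le M\|\mathring f\|_1$.

If $\psi\ge0$ and $K\psi=\psi$, the two boundary terms of $\B(f,\psi)$ add up to at least $(1-a_0)\int_{\gamma^+}f\psi\,d\gamma\ge0$. The choice $\psi=1$ completes \eqref{eq:bds}. The choice $\psi=(T-t)v^0$ gives \eqref{eq:kin}, because then
\[
b\cdot\nabla\psi=-v^0+e(T-t)E\cdot\widehat v,\qquad\delta_k\|\nabla f\|_2\|\nabla\psi\|_2\le Ck^{-3}k^{5/2}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:feas}
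Problem \eqref{P} has a feasible point with $u=0$.
\end{proposition}
\begin{proof}
\textit{Step 1: Coupling.} Choose increasing finite-dimensional spaces $V_k\subset C_c^\infty(\R^3;\R^3)$ whose union is dense in $H^2$. For $j\in L^2(Q;\R^3)$, let $E,H\colon[0,T]\to V_k$ solve the linear system of ordinary differential equations
\[
\int_{\R^3}(\varepsilon\partial_tE\cdot\phi-H\cdot\curl\phi+4\pi j\cdot\phi)=0=\int_{\R^3}(\mu\partial_tH\cdot\phi+E\cdot\curl\phi),\qquad\phi\in V_k.
\]
As initial values take the orthogonal projections of $\mathring E$ and $\mathring H$ onto $V_k$ for the $L^2$ products weighted by $\varepsilon$ and $\mu$. Put $W=\frac1{8\pi}\int_{\R^3}(\varepsilon E\cdot E+\mu H\cdot H)$. Testing with $E$ and $H$ gives $W'=-\int_\Omega E\cdot j$, whence
\begin{equation}\label{eq:field}
\frac{\sigma}{8\pi}\|(E,H)\|_2^2\le\int_0^TW\,dt\le\frac{T\sigma'}{8\pi}\|(\mathring E,\mathring H)\|_2^2-\int_Q(T-t)E\cdot j.
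\end{equation}
Solve \eqref{eq:ell} with these fields for every species. The map $j\mapsto\sum_\alpha\e\int_{B_k}\vh\f\,dv$ is continuous on $L^2(Q;\R^3)$. Its range is bounded in $H^1(Q;\R^3)$ by \eqref{eq:bds}, hence relatively compact in $L^2$. By Schauder's theorem it has a fixed point. Let $z_k$ consist of the corresponding densities, their traces on $\gamma^+$, the fields, and $u=0$. We extend $\f_k$, $\f_{k,+}$, and $\nabla\f_k$ by zero to $|v|\ge k$.

\textit{Step 2: The limit.} By \eqref{eq:bds}, the $z_k$ satisfy \eqref{eq:box} and have bounded cost. When we add \eqref{eq:field} and the inequalities \eqref{eq:kin}, the work terms cancel. Thus $\mathcal E(y_k)\le T\mathcal E_0+Ck^{-1/2}$, which implies \eqref{eq:en} for large $k$. On $Q\times B_k$, equation \eqref{eq:ell} gives
\[
D_\alpha(\chi\f_k)=\chi\dv_v\bigl(\delta_k\partial_v\f_k-F_k^\alpha\f_k\bigr)+\dv_{t,x}\bigl(\chi\delta_k\partial_{t,x}\f_k\bigr).
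\]
This is of the form \eqref{eq:hyp}, by \eqref{eq:force} and $\|\delta_k\nabla\f_k\|_2\to0$. Let $z$ be a limit provided by Proposition \ref{prop:comp}. If $\lambda$ is a test tuple with $\vartheta^e(t),\vartheta^h(t)\in V_m$ for some $m$ and all $t$, then for large $k$
\[
\G(z_k)\lambda=-\suma\int_Z\delta_k\nabla\f_k\cdot\nabla\psi^\alpha\longrightarrow0.
\]
Hence $\G(z)\lambda=0$. For any $\vartheta\in\Theta_T$, the $H^2$-orthogonal projections of $\vartheta(t)$ onto $V_m$ define elements of $\Theta_T$ that tend to $\vartheta$ in $C^1([0,T];H^2)$. Since $j^{\mathrm{int}}\in L^1$ and $H^2(\R^3)\subset L^\infty$, we conclude that $\G(z)=0$.
\end{proof}

\begin{theorem}\label{thm:min}
Problem \eqref{P} has a minimizer.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:feas} there is a minimizing sequence, and it lies in $\mathcal A$. Proposition \ref{prop:comp} gives a limit $z\in\mathcal A$ with $\G(z)=0$ whose cost is at most the infimum.
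\end{proof}

\section{Weak formulation in a dual space}\label{sec:dual}
From now on $q>2$, as in \cite[Sections 5 and 6]{WebC}, from where we take the following setting. Define $p$ and $p'$ by $\frac1p+\frac1q=1$ and $\frac1{p'}+\frac1q=\frac12$. Let $\Lambda$ be the completion of $\Psi_T^N\times\Theta_T^2$ for the norm
\begin{gather*}
\|\lambda\|_\Lambda^2=\suma\bigl\|[\psi^\alpha]\bigr\|_{L^p(\R^3)}^2+\|(\vartheta^e,\vartheta^h)\|_{H^1(]0,T[\times\R^3)}^2,\\
[\psi](v)=\Bigl(\int_Q\bigl(|\psi|^{p'}+|\partial_t\psi|^{p'}+|\partial_x\psi|^{p'}+|\partial_v\psi|^{p'}\bigr)\Bigr)^{1/p'}.
\end{gather*}
We use two standard facts on Banach spaces. First, finite $\ell^m$-sums and Bochner $L^m$-spaces of uniformly convex spaces are uniformly convex for $1<m<\infty$ \cite{Day41}. Hence $\Lambda$ is uniformly convex. Second, for a uniformly convex Banach space $\Lambda$, the function $\frac12\|\cdot\|_{\Lambda^*}^2$ is Fr\'echet differentiable, and its derivative at $G$ is the unique $\lambda\in\Lambda$ with $\|\lambda\|=\|G\|$ and $G\lambda=\|G\|^2$; see \cite{Day44}.

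\begin{lemma}\label{lem:G}
The map $\G\colon\mathcal Y\times\mathcal U\to\Lambda^*$ is a continuous polynomial of degree two. In particular, it is Fr\'echet differentiable.
\end{lemma}
\begin{proof}
Each term of \eqref{eq:G} is constant, linear, or bilinear in $z$, so we only have to bound it. In the Vlasov terms, fix $v$, apply H\"older's inequality in $(t,x)$ and the trace theorem for $W^{1,p'}(Q)$, and then apply H\"older's inequality in $v$. Since $p<p'$ and $Q$ is bounded, this gives the bound
\[
C\Bigl(\bigl(1+\|(E,H)\|_2\bigr)\|\f\|_q+\|\f_+\|_{L^q(d\gamma_\alpha)}+\|\mathring f^\alpha\|_q\Bigr)\bigl\|[\psi^\alpha]\bigr\|_p .
\]
Optimizing $R$ in $\int|f|\,dv\le\frac{4\pi}3R^3\|f\|_\infty+R^{-1}\int\vo|f|\,dv$ gives $\|j^{\mathrm{int}}\|_{4/3}\le C\sum_\alpha\|\f\|_\infty^{1/4}\|\vo\f\|_1^{3/4}$. This controls the internal current, because $H^1\subset L^4$ in four dimensions. The other terms are bounded by the Cauchy-Schwarz inequality and the trace theorem at $t=0$.
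\end{proof}

\section{First order optimality conditions}\label{sec:OC}
\subsection{The penalized problem}
For $s>0$ consider
\begin{equation}\tag{P$_s$}\label{Ps}
\min_{z\in\mathcal A}\ \J_s(z)=\J(z)+\frac s2\|\G(z)\|_{\Lambda^*}^2 .
\end{equation}

\begin{theorem}\label{thm:minPs}
Problem \eqref{Ps} has a minimizer.
\end{theorem}
\begin{proof}
Apply Proposition \ref{prop:comp} to a minimizing sequence. The norm $\|\G(\cdot)\|_{\Lambda^*}$ is the supremum of $\G(\cdot)\lambda$ over the test tuples of norm one. It is therefore lower semicontinuous along the resulting subsequence.
\end{proof}

Write \eqref{eq:en} and \eqref{eq:N} as $c(z)\ge0$, with $c_1=\mathcal I(u)-\mathcal E(y)$ and $c_2=\mathcal L(u)-\frac12\sum_\alpha\mathcal N_\alpha(\f)^2$. Inequalities between vectors are meant componentwise.

\begin{theorem}\label{thm:OC}
Let $s>0$ and let $z_s$ be a minimizer of \eqref{Ps}. Let $\lambda_s=((\psi_s^\alpha)_\alpha,\vartheta_s^e,\vartheta_s^h)$ be the unique element of $\Lambda$ with
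\[
\|\lambda_s\|_\Lambda=s\|\G(z_s)\|_{\Lambda^*},\qquad\G(z_s)\lambda_s=s\|\G(z_s)\|_{\Lambda^*}^2 .
\]
Then there are $\nu_s=(\nu_s^1,\nu_s^2)\ge0$ and $\tau_s^\alpha\in(\Y)^*$ such that:
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item $\nu_s^ic_i(z_s)=0$ for $i=1,2$;
\item $\sum_\alpha\tau_s^\alpha\f_s\le\sum_\alpha\tau_s^\alpha\f$ for all $\f\in\Y$ that satisfy \eqref{eq:box};
\item for all $\delta z\in\mathcal Y\times\mathcal U$,
\[
\J'(z_s)\delta z+\bigl(\G'(z_s)\delta z\bigr)\lambda_s-\nu_s\cdot c'(z_s)\delta z=\suma\tau_s^\alpha\delta\f .
\]
\end{enumerate}
In components, (iii) is the weak form of the adjoint system
\begin{align*}
D_\alpha\psi_s^\alpha+F_s^\alpha\cdot\partial_v\psi_s^\alpha&=-4\pi\e\vh\cdot\vartheta_s^e+\nu_s^1\vo+\nu_s^2\mathcal M_\alpha\f_s-\tau_s^\alpha,\\
K(a^\alpha\psi_{s,-}^\alpha)&=\psi_{s,+}^\alpha+w_\alpha|\f_{s,+}|^{q-2}\f_{s,+},\\
\varepsilon\partial_t\vartheta_s^e-\curl\vartheta_s^h&=\suma\e\int_{\R^3}\f_s\,\partial_v\psi_s^\alpha\,dv-\frac{\nu_s^1\sigma}{4\pi}E_s,\\
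\mu\partial_t\vartheta_s^h+\curl\vartheta_s^e&=\suma\e\int_{\R^3}\f_s\,\partial_v\psi_s^\alpha\times\vh\,dv-\frac{\nu_s^1\sigma}{4\pi}H_s,
\end{align*}
where $\lambda_s(T)=0$ and $(\mathcal M_\alpha f)h=\langle\chi D_\alpha f,\chi D_\alpha h\rangle_X$, together with the stationarity condition
\[
\Bigl(\frac1r\|\cdot\|_{\mathcal U}^r\Bigr)'(u_s)=4\pi\vartheta_s^e+\frac{4\pi T^2}{\sigma}(\nu_s^1+\beta\nu_s^2)u_s\quad\text{in }\mathcal U^*.
\]
\end{theorem}
\begin{proof}
By Section \ref{sec:dual}, $\J_s$ is differentiable, and $\J_s'(z_s)\delta z$ is the sum of the first two terms in (iii). Let $\mathcal C\subset\mathcal Y\times\mathcal U$ be the convex set defined by \eqref{eq:box}, and put $\tilde c(z)=c(z_s)+c'(z_s)(z-z_s)$. If $z\in\mathcal C$ and $\tilde c(z)>0$, then for small $\theta>0$
\[
c\bigl(z_s+\theta(z-z_s)\bigr)=(1-\theta)c(z_s)+\theta\tilde c(z)+O(\theta^2)\ge0,
\]
so minimality gives $\J_s'(z_s)(z-z_s)\ge0$. Hence the convex set
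\[
\bigl\{\bigl(-\J_s'(z_s)(z-z_s),\,\tilde c(z)\bigr)\bigm|z\in\mathcal C\bigr\}\subset\R^3
\]
misses the open positive octant. A separating plane yields a nonzero $(\nu^0,\nu_s)\ge0$ with
\begin{equation}\label{eq:sep}
\nu_s\cdot\tilde c(z)\le\nu^0\J_s'(z_s)(z-z_s)\qquad\text{for all }z\in\mathcal C.
\end{equation}
As $c$ is concave in $y$, we have $\tilde c(0,u_s)\ge c(0,u_s)=(\mathcal I(u_s),\mathcal L(u_s))>0$. This excludes $\nu^0=0$, and we normalize $\nu^0=1$.

Taking $z=z_s$ in \eqref{eq:sep} gives (i). Now \eqref{eq:sep} says that the bounded functional $\tau_s=\J_s'(z_s)-\nu_s\cdot c'(z_s)$ is nonnegative on $\mathcal C-z_s$. Since $\mathcal C$ restricts only the $\f$, the functional vanishes on all other components. This proves (ii) and (iii). The equations follow from \eqref{eq:G} by varying $\f$, $\f_+$, $E$, $H$, and $u$ one at a time, and every element of $\Lambda$ vanishes at $t=T$.
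\end{proof}

\begin{remark}\label{rem:signs}
The identity $\tau_s=\J_s'-\nu_s\cdot c'$ is the one obtained, for large $s$, in the proof of \cite[Theorem 6.11]{WebC}. The expanded formulas printed there deviate from it in several signs and in a factor $\e$. We have written out what the identity gives.
\end{remark}

\subsection{The limit of large penalties}
Let $\J_*$ be the minimal value of \eqref{P}. The last step is the usual argument for penalty methods, as in \cite{Lio,WebC}.

\begin{theorem}\label{thm:limit}
For each $s>0$ let $z_s$ be a minimizer of \eqref{Ps}. Then $\|\G(z_s)\|_{\Lambda^*}\le\sqrt{2\J_*/s}$. Moreover, there are $s_k\to\infty$ and a minimizer $z_*$ of \eqref{P} such that
\begin{gather*}
\f_{s_k}\wto\f_*\ \text{in }L^m\text{ for }1<m\le\infty\ (\text{weakly-}*\text{ if }m=\infty),\qquad(E_{s_k},H_{s_k})\wto(E_*,H_*)\ \text{in }L^2,\\
\f_{s_k,+}\to\f_{*,+}\ \text{in }L^q(\gamma_T^+,d\gamma_\alpha),\qquad u_{s_k}\to u_*\ \text{in }\mathcal U,\qquad s_k\|\G(z_{s_k})\|_{\Lambda^*}^2\to0 .
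\end{gather*}
\end{theorem}
\begin{proof}
A minimizer of \eqref{P} lies in $\mathcal A$, so $\J_s(z_s)\le\J_*$. This gives the estimate on $\G(z_s)$. Proposition \ref{prop:comp} then yields $z_{s_k}\wto z_*\in\mathcal A$ with $\G(z_*)=0$. The densities are bounded in $L^1\cap L^\infty$, so they also converge weakly in $L^m$. Furthermore,
\[
\J_*\le\J(z_*)\le\liminf\J(z_{s_k})\le\limsup\J_{s_k}(z_{s_k})\le\J_* .
\]
Thus $z_*$ is a minimizer, the penalty tends to zero, and $\J(z_{s_k})\to\J(z_*)$. Each of the $N+1$ terms of $\J$ is weakly lower semicontinuous, so each converges separately. In the uniformly convex spaces $L^q$ and $\mathcal U$, weak convergence and convergence of the norms imply strong convergence.
\end{proof}

\section{Final remarks}\label{sec:final}
The regularity of $\partial\Omega$ entered only through the theorems of Gauss and Rellich and the trace theorem, and the support restrictions in $\Psi_T$ at the wall were never used. The proofs therefore also work for Lipschitz domains, with all test functions in $C_c^\infty([0,T[\times\overline\Omega\times\R^3)$.

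It remains to justify Remark \ref{rem:weight}; nothing above depends on this. Take one species with $e=m=1$, let $\varepsilon=\mu=\sigma=\sigma'=1$ and $a=0$, and choose
\[
\mathring f=\mathbf 1_{\Omega\times B_R},\qquad\mathring E=(R^2\mathbf 1_\Omega,0,0),\qquad\mathring H=0,\qquad R\ge2.
\]
Then $\mathcal L(0)\le CTR^4$, with constants depending only on $\Omega$. For each $T$ take any weak solution with $u=0$ that satisfies \eqref{eq:box} and \eqref{eq:en}, and regard it as a function of $t/T\in[0,1]$. By the constraints, the rescaled densities, fields, and currents are bounded in $L^\infty$, $L^2$, and $L^1$. Testing \eqref{eq:G} with functions of $t/T$ shows that the rescaled $(f,E,H)$ converge weakly to the initial data as $T\to0$. The densities converge strongly in $L^2_{\mathrm{loc}}$, because $0\le f\le1$ and the limit takes only the values $0$ and $1$. Hence $\dv_v(Ff)\to R^2\partial_{v_1}\mathbf 1_{B_R}$ as distributions, and
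\[
\liminf_{T\to0}T^{-1}\|Df\|_X^2\ge R^4|\Omega|\,\|\partial_{v_1}\mathbf 1_{B_R}\|_{H^{-1}}^2\ge R^6/C.
\]
For the last step, test with $(1-\bigl||v|-R\bigr|)^+v_1/|v|$. So for large $R$ and small $T$, none of these solutions satisfies \eqref{eq:N} with $\chi=1$, although such solutions exist by Proposition \ref{prop:feas}. This disproves \eqref{eq:force} for $\chi=1$. If $\Gamma=\emptyset$, it also disproves Theorem \ref{thm:limit} for $\chi=1$, since \eqref{eq:N} passes to weak limits.

Theorems \ref{thm:minPs} and \ref{thm:OC} do not use \eqref{eq:force} and hold for $\chi=1$ with the same proofs. In Theorem \ref{thm:min} we do not claim that the minimizer has $D_\alpha\f\in X$ without the weight; in \cite{WebC} this property rests solely on the estimate just disproved. Whenever the minimizer has this property, it also solves the unweighted problem, whose feasible set is contained in ours.

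\begin{thebibliography}{99}
\bibitem{Bar} C. Bardos, Probl\`emes aux limites pour les \'equations aux d\'eriv\'ees partielles du premier ordre \`a coefficients r\'eels; th\'eor\`emes d'approximation; application \`a l'\'equation de transport, \emph{Ann. Sci. \'Ecole Norm. Sup.} 3 (1970), 185--233.
\bibitem{BP} R. Beals and V. Protopopescu, Abstract time-dependent transport equations, \emph{J. Math. Anal. Appl.} 121 (1987), 370--405.
\bibitem{Day41} M. M. Day, Some more uniformly convex spaces, \emph{Bull. Amer. Math. Soc.} 47 (1941), 504--507.
\bibitem{Day44} M. M. Day, Uniform convexity in factor and conjugate spaces, \emph{Ann. of Math.} 45 (1944), 375--385.
\bibitem{DL} R. J. DiPerna and P.-L. Lions, Global weak solutions of Vlasov-Maxwell systems, \emph{Comm. Pure Appl. Math.} 42 (1989), 729--757.
\bibitem{Ger} P. G\'erard, Microlocal defect measures, \emph{Comm. Partial Differential Equations} 16 (1991), 1761--1794.
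\bibitem{GLPS} F. Golse, P.-L. Lions, B. Perthame, and R. Sentis, Regularity of the moments of the solution of a transport equation, \emph{J. Funct. Anal.} 76 (1988), 110--125.
\bibitem{Guo} Y. Guo, Global weak solutions of the Vlasov-Maxwell system with boundary conditions, \emph{Comm. Math. Phys.} 154 (1993), 245--263.
\bibitem{Kato} T. Kato, The Cauchy problem for quasi-linear symmetric hyperbolic systems, \emph{Arch. Rational Mech. Anal.} 58 (1975), 181--205.
\bibitem{Lio} J.-L. Lions, \emph{Control of Distributed Singular Systems}, Gauthier-Villars, 1985.
\bibitem{OAI} OpenAI, Global classical solutions of the three-dimensional relativistic Vlasov--Maxwell system, preprint, September 2026, \texttt{github.com/openai/math}.
\bibitem{PS} B. Perthame and P. E. Souganidis, A limiting case for velocity averaging, \emph{Ann. Sci. \'Ecole Norm. Sup.} 31 (1998), 591--598.
\bibitem{Rein} G. Rein, Global weak solutions to the relativistic Vlasov-Maxwell system revisited, \emph{Commun. Math. Sci.} 2 (2004), 145--158.
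\bibitem{WebC} J. Weber, Optimal control of a hot plasma, arXiv:1907.06403. All references are to the version of July 2019.
\bibitem{WebD} J. Weber, \emph{The Relativistic Vlasov-Maxwell System with External Electromagnetic Fields}, dissertation, University of Bayreuth, 2020.
\bibitem{WebW} J. Weber, Weak solutions of the relativistic Vlasov-Maxwell system with external currents, \emph{Math. Methods Appl. Sci.} 44 (2021), 4770--4801; arXiv:1902.02712.
\end{thebibliography}
\end{document}
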